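\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\tr{\triangle}
\def\vi{\varphi}
\def\ve{\varepsilon}
\def\BB{\mathbb B}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CR{\mathcal R}
\def\sd{\mathsf d}
\def\ii{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Moduli of smoothness in Euler angles]
{Moduli of Smoothness in Euler Angles: Admissible Weights on the Unit Ball
and Equivalences of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modulus of smoothness, $K$-functional, Jackson inequality, sphere,
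ball, radial weight}
\subjclass[2020]{41A10, 41A17, 41A63, 42B15}

\begin{abstract}
The modulus of smoothness of Dai and Xu on the unit ball makes sense for every
weight obtained by projecting a rotation invariant measure from one dimension
higher. We determine exactly when it satisfies the Jackson inequality. The
condition depends neither on the order nor on $p\in[1,\infty)$, and it holds
for $(1-\|x\|^2)^{\mu-1/2}$ with any real $\mu\ge0$, where $2\mu$ previously had
to be an integer. For $1<p<\infty$ and every order, we prove that the modulus is
equivalent to the $K$-functional of the spectral operator, both on the sphere
and on the ball. On the sphere the comparison problem is also settled for $p=1$
and $p=\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dai and Xu \cite{DX} showed that the rate of best polynomial approximation on
the unit sphere $\SS^{d-1}$ and on the unit ball $\BB^d$ of $\RR^d$ can be read
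off from differences along circles parallel to the coordinate planes. They left
two problems open: for which weights on the ball this is true, and whether their
moduli of smoothness are equivalent to the earlier ones. These problems are the
subject of this paper.

Let $Q_{i,j,\theta}$ be the rotation by the angle $\theta$ in the
$(x_i,x_j)$-plane, let $T_Qf(x)=f(Qx)$, and put
$$
 \tr^r_{i,j,\theta}:=(I-T_{Q_{i,j,\theta}})^r,\qquad
 D_{i,j}:=x_j\partial_i-x_i\partial_j .
$$
We write $\Pi_n^d$ for the polynomials of degree at most $n$ in $d$ variables,
and $E_n(f)$ for the distance from $f$ to $\Pi_{n-1}^d$ in the norm indicated by
a subscript.

\subsection{Approximation on the unit sphere}
The modulus of \cite{DX} is
$$
 \omega_r(f,t)_p:=\sup_{|\theta|\le t}\max_{1\le i<j\le d}
 \|\tr^r_{i,j,\theta}f\|_{L^p(\SS^{d-1})}.
$$
There are two older ones. Ditzian's modulus $\wt\omega_r(f,t)_p$ \cite{Di1} is
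the supremum of $\|(I-T_Q)^rf\|_p$ over all $Q\in SO(d)$ that move no point by
more than the geodesic distance $t$. The modulus $\omega_r^*(f,t)_p$ is built
from spherical means. All we need to know about it is that, for
$1\le p\le\infty$,
\begin{equation}\label{Kstar}
 \omega_r^*(f,t)_p\sim K_r^*(f,t)_p:=\inf_g\bigl\{\|f-g\|_p+
 t^r\|(-\Delta_0)^{r/2}g\|_p\bigr\},
\end{equation}
where $\Delta_0$ is the Laplace--Beltrami operator. This goes back to Rustamov;
see \cite{DXb,X2}.

One has $\wt\omega_r\sim\omega_r^*$ for $1<p<\infty$ \cite{DDH}, but not for
$p=1,\infty$ \cite{Di2}. In \cite{DX} it is shown that
$\omega_r\le\wt\omega_r$, and that all three moduli are equivalent when
$1<p<\infty$ and $r=1,2$. The cases $r\ge3$ and $p=1,\infty$ are listed as open
in Xu's survey \cite[Sect.~2.4]{X2}. Theorem \ref{thm:sphere} decides all of
them. For $d\ge3$,
\begin{align*}
 \omega_r\sim\omega_r^*&\iff 1<p<\infty,\\
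 \omega_r\sim\wt\omega_r&\iff 1<p<\infty\ \text{ or }\ r=1 .
\end{align*}
The proof is a short application of elliptic theory and of the classical
non-inequalities of Ornstein and of de Leeuw and Mirkil. A weighted form of the
positive part is needed on the ball.

\subsection{Approximation on the unit ball}
Let $\vi(x):=\sqrt{1-\|x\|^2}$ and $W_\mu:=\vi^{2\mu-1}$. A function $f$ on
$\BB^d$ lifts to the function $\wt f(x,x_{d+1}):=f(x)$ on $\BB^{d+1}$. If
$\Lambda$ is a rotation invariant measure on $\BB^{d+1}$ whose projection to
$\BB^d$ is $W(x)\,dx$, then
\begin{equation}\label{modulus}
 \omega_r(f,t)_{p,\Lambda}:=\sup_{|\theta|\le t}\max_{1\le i<j\le d+1}
 \|\tr^r_{i,j,\theta}\wt f\|_{L^p(\Lambda)}
\end{equation}
is a modulus of smoothness on $L^p(\BB^d,W)$. Up to constant factors, the modulus
$\omega_r(f,t)_{p,\mu}$ of \cite{DX} is the case $W=W_\mu$. There $\Lambda$ has
density $(1-\|X\|^2)^{\mu-1}$ if $\mu>0$, and is the surface measure of $\SS^d$
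if $\mu=0$.

The main theorem of \cite{DX} on the ball, Theorem 5.5, consists of the Jackson
inequality $E_n(f)_{p,\mu}\le c\,\omega_r(f,n^{-1})_{p,\mu}$ and its inverse. It
requires $\mu=\frac{m-1}2$ with $m\in\NN$, since the proof passes to
$\SS^{d+m-1}$. The extension to other $\mu$ is raised in \cite[Sect.~7]{DX} and
conjectured for all $\mu\ge0$ in \cite[Sect.~3.3]{X2}. Direct and inverse
theorems are known for other measures of smoothness: those defined by
multipliers \cite{X1,Di3} and, without a weight, those of Totik \cite{To} and of
Dai and Prymak \cite{DP} on more general domains.

Our main result, Theorem \ref{thm:main}, proves the conjecture and identifies the
largest class of measures to which it extends. For each $r\in\NN$ and
$1\le p<\infty$, the inequality
$$
 E_n(f)_{p,W}\le c\,\omega_r(f,n^{-1})_{p,\Lambda}
$$
holds \emph{if and only if} the profile $w$ of $W(x)=w(\|x\|)$ satisfies
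\begin{equation}\label{intro-reg}
 \int_s^1u\,w(u)\,du\ge\kappa\,(1-s^2)\,w(s)\quad\text{for almost all }
 s\in(0,1)
\end{equation}
with some $\kappa>0$. For $W_\mu$ this is an identity, with $\kappa=1/(2\mu+1)$.
A condition of the same kind defines the regular weights of Pel\'aez and
R\"atty\"a \cite{PR} in the theory of Bergman spaces, and we borrow their term.

The proof uses the theorem of Dai and Xu only for $\mu=0$. We apply it on each
sphere $\rho\,\SS^d$, convert it into an estimate for local approximation by
polynomials of fixed degree, and show that one local polynomial serves all the
relevant radii $\rho$ at once. The local polynomials are then glued by a
polynomial partition of unity. This last step follows the scheme of \cite{DP},
which in turn builds on ideas of Dzjadyk and Konovalov.

Two further measures of smoothness are considered in \cite{DX}: the
$K$-functional $K_r^*$ of the differential operator $\CD_\mu$ whose
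eigenfunctions are the orthogonal polynomials, and a $K$-functional $\wh K_r$ of
Ditzian--Totik type. We prove that
\begin{equation}\label{intro-eq}
 \omega_r(f,t)_{p,\mu}\sim K_r^*(f,t)_{p,\mu}\sim
 \wh K_r(f,t)_{p,\mu}+t^rE_1(f)_{p,\mu}
\end{equation}
for all $r\in\NN$, $1<p<\infty$ and $\mu\ge0$. The second equivalence holds for
all $\mu>-\frac12$, and both extend to the weights satisfying \eqref{intro-reg}.
The first equivalence was known for $r\le2$ and $\mu=\frac{m-1}2$
\cite[Theorem 5.10]{DX}. Comparisons like the second were known for $r=2$
\cite[Theorem 7.5]{DX}, for $r=1$ and $\mu=\frac{m-1}2$
\cite[Theorem 6.2]{DX}, and for $d=1$ \cite{DD}. For $\mu>0$ we also obtain
$\wh K_r\le c\,\omega_r$ in the whole range $1\le p\le\infty$, an inequality
asked for in \cite[Sects.~5.4 and 6.1]{DX}. As in the direct theorems of
\cite{DX}, we assume $p\ge1$ throughout.

\subsection{Organization of the paper}
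Part 1 compares the moduli on the sphere. Part 2 is devoted to the ball: Section
3 contains the direct and inverse theorems, Section 4 the proof of
\eqref{intro-eq}, and Section 5 examples of weights.

The letter $c$ stands for positive constants that depend only on the fixed
parameters, and $A\sim B$ means $c^{-1}B\le A\le cB$. When $p=\infty$, functions
are continuous and the norm is the maximum over the support of the measure.

\part{Approximation on the Unit Sphere}

\section{Comparison of the Moduli of Smoothness}

\subsection{Angular derivatives and the Laplace--Beltrami operator}
We denote by $A_p$ the Muckenhoupt classes. For $v=1$, the following theorem
answers the question in \cite[Remark 3.1]{DX}.

\begin{thm}\label{thm:riesz}
Let $d\ge2$, $r\in\NN$, $1<p<\infty$ and $v\in A_p(\SS^{d-1})$. Then
$$
 \|(-\Delta_0)^{r/2}F\|_{L^p(v)}\sim\max_{1\le i<j\le d}
 \|D_{i,j}^rF\|_{L^p(v)},\qquad F\in C^\infty(\SS^{d-1}).
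$$
\end{thm}

\begin{proof}
We use three standard facts about classical pseudodifferential operators on a
closed manifold. The power $(-\Delta_0)^{s/2}$, taken to be zero on constants,
is such an operator of order $s$ \cite{Se}. The inverse of a self-adjoint
elliptic operator of order $k$, taken to be zero on the kernel, is one of order
$-k$ \cite{Sh}. Operators of order $0$ are Calder\'on--Zygmund operators, and so
are bounded on $L^p(v)$; see \cite{Mi}.

Let $L:=(-1)^r\sum_{i<j}D_{i,j}^{2r}$. Its principal symbol at $\xi\perp x$ is
$\sum_{i<j}(x_j\xi_i-x_i\xi_j)^{2r}$. Since
$\sum_{i<j}(x_j\xi_i-x_i\xi_j)^2=\|\xi\|^2$, the operator $L$ is elliptic. It is
self-adjoint, with $\langle LF,F\rangle=\sum_{i<j}\|D^r_{i,j}F\|_2^2$. A periodic
function with vanishing $r$-th derivative is constant. Hence $LF=0$ forces
$D_{i,j}F=0$ for all $i<j$, and the kernel of $L$ consists of the constants. If
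$G$ is the inverse of $L$ in the above sense, then
\begin{align*}
 (-\Delta_0)^{r/2}F&=(-1)^r\sum_{i<j}\bigl[(-\Delta_0)^{r/2}GD^r_{i,j}\bigr]
 D^r_{i,j}F,\\
 D^r_{i,j}F&=\bigl[D^r_{i,j}(-\Delta_0)^{-r/2}\bigr](-\Delta_0)^{r/2}F .
\end{align*}
All the operators in square brackets have order $0$.
\end{proof}

\subsection{Equivalence and non-equivalence of the moduli}

\begin{thm}\label{thm:sphere}
Let $d\ge3$ and $r\in\NN$. The following statements refer to constants
independent of $f$ and of $t\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item If $1<p<\infty$, then
$\omega_r(f,t)_p\sim\wt\omega_r(f,t)_p\sim\omega_r^*(f,t)_p$.
\item If $p=1$ or $\infty$, then $\omega_r(f,t)_p\sim\wt\omega_r(f,t)_p$ if and
only if $r=1$.
\item If $p=1$ or $\infty$, then $\omega_r(f,t)_p\le c\,\omega^*_r(f,t)_p$ fails
for every $r$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \cite[Theorem 3.6]{DX}, $\omega_r(f,t)_p$ is equivalent to the infimum
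over $g$ of $\|f-g\|_p+t^r\max_{i<j}\|D^r_{i,j}g\|_p$. Here and in \eqref{Kstar}
it suffices, by density, to take $g\in C^\infty$. Now apply Theorem
\ref{thm:riesz} and the equivalence $\wt\omega_r\sim\omega_r^*$ of \cite{DDH}.

(ii) Recall that $\omega_r\le\wt\omega_r$. The $D_{i,j}$ form a basis of the Lie
algebra of $SO(d)$, so $(\theta_{i,j})\mapsto\prod_{i<j}Q_{i,j,\theta_{i,j}}$ is
a diffeomorphism near $0$. Thus, for small $t$, every $Q$ that occurs in
$\wt\omega_1(f,t)_p$ is a product of $\binom d2$ coordinate rotations by angles
at most $ct$. For $t$ bounded away from $0$, the decomposition into Euler angles
gives the same conclusion. Telescoping yields $\wt\omega_1\le c\,\omega_1$.

The negative statements rest on the theorem of Ornstein \cite{Or} ($p=1$) and of
de Leeuw and Mirkil \cite{LM} ($p=\infty$). It says that if $A,A_1,\dots,A_k$ are
homogeneous differential operators of the same order with constant coefficients,
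and $\|Ag\|_p\le c\sum_i\|A_ig\|_p$ for all $g\in C_c^\infty(\RR^{d-1})$, then
$A$ is a linear combination of the $A_i$.

For such a $g$ and large $\lambda$, let
$F_\lambda(x)=g(\lambda x_1,\dots,\lambda x_{d-1})$ if $x_d>0$, and
$F_\lambda(x)=0$ otherwise. If $A$ is a smooth differential operator of order
$k$ on the sphere and $A_0$ is its part of order $k$ frozen at $e_d$, then
\begin{equation}\label{blowup}
 \lim_{\lambda\to\infty}\lambda^{\frac{d-1}p-k}\|AF_\lambda\|_p
 =\|A_0g\|_{L^p(\RR^{d-1})}.
\end{equation}
Freezing sends $D_{i,d}$ to $\partial_i$, $D_{i,j}$ with $j<d$ to $0$, and
$\Delta_0$ to $\Delta$.

Suppose that $\wt\omega_r\le c\,\omega_r$. Use the rotations in the plane spanned
by $e_1+e_2$ and $e_d$, divide by $t^r$, and let $t\to0$. This gives
$\|(D_{1,d}+D_{2,d})^rF\|_p\le c\max_{i<j}\|D_{i,j}^rF\|_p$ for smooth $F$. By
\eqref{blowup}, $\|(\partial_1+\partial_2)^rg\|_p\le c\max_i\|\partial_i^rg\|_p$,
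which is impossible for $r\ge2$.

(iii) In the same way, $\omega_r\le c\,\omega_r^*$ and \eqref{Kstar} would give
$\|D^r_{1,d}F\|_p\le c\|(-\Delta_0)^{r/2}F\|_p$. The two operators commute, so
$\|D^{2r}_{1,d}F\|_p\le c\|\Delta_0^rF\|_p$. By \eqref{blowup},
$\|\partial_1^{2r}g\|_p\le c\|\Delta^rg\|_p$, which is impossible since
$d-1\ge2$.
\end{proof}

\part{Approximation on the Unit Ball}

In this part $d\ge1$, so the interval $[-1,1]$ is included.

\section{Direct and Inverse Theorems}

\subsection{Regular measures and the Jackson inequality}
Let $\Lambda$ be a finite, positive, rotation invariant Borel measure on
$\BB^{d+1}$. We assume that its support contains $\SS^d$, which can be arranged
by a dilation. We also assume $\Lambda(\{0\})=0$; otherwise the indicator of the
origin has modulus zero without being a polynomial, and no Jackson inequality
holds. For $0<\rho\le1$ put
$$
 \vi_\rho(x):=\sqrt{\rho^2-\|x\|^2},\qquad
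 d\tau_\rho(x):=\mathbf 1_{\{\|x\|<\rho\}}\frac{dx}{\vi_\rho(x)} .
$$
There is a unique measure $\nu$ on $(0,1]$ such that
\begin{align}\label{polar}
 \int G\,d\Lambda&=\frac12\int\rho^{d-1}\int_{\SS^d}G(\rho\xi)\,d\sigma(\xi)
 \,d\nu(\rho)\\
 &=\frac12\int\!\!\int\sum_\pm G(x,\pm\vi_\rho(x))\,d\tau_\rho(x)\,d\nu(\rho).
 \notag
\end{align}
Define
$$
 W(x):=\int_{(\|x\|,1]}\frac{d\nu(\rho)}{\vi_\rho(x)},\qquad
 \wh W(x):=\int_{(\|x\|,1]}\vi_\rho(x)\,d\nu(\rho).
$$
Then $W\,dx=\int d\tau_\rho\,d\nu(\rho)$ is the projection of $\Lambda$, and we
write $\|\cdot\|_{p,W}$ for the norm of $L^p(\BB^d,W)$. The function
$W(x)=w(\|x\|)$ is lower semicontinuous by Fatou's lemma, and
$W\ge\nu((R,1])>0$ on $R\,\BB^d$ for every $R<1$. Fubini's theorem gives
$\wh W(x)=\int_{\|x\|}^1u\,w(u)\,du$. Since $\vi_\rho\le\vi$, we always have
$\wh W\le\vi^2W$.

\begin{defn}
The measure $\Lambda$ is called regular if $\wh W\ge\kappa\,\vi^2W$ almost
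everywhere on $\BB^d$ for some $\kappa>0$.
\end{defn}

This is condition \eqref{intro-reg}. For $g\in C^r(\BB^d)$ let
$$
 |g|_{r,p,\Lambda}:=\max_{1\le i<j\le d+1}\|D^r_{i,j}\wt g\|_{L^p(\Lambda)} .
$$

\begin{thm}\label{thm:main}
Let $r\in\NN$ and $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Lambda$ is regular.
\item There is a constant $C$ such that, for all $f\in L^p(\BB^d,W)$ and
$n\in\NN$,
\begin{equation}\label{Jackson}
 E_n(f)_{p,W}\le C\,\omega_r(f,n^{-1})_{p,\Lambda}.
\end{equation}
\item There are constants $C$ and $n_0$ such that, for all
$f\in C^\infty(\BB^d)$ and $n\ge n_0$,
$$
 E_n(f)_{p,W}\le C\,n^{-r}\bigl(|f|_{r,p,\Lambda}+\|f\|_{p,W}\bigr).
$$
\end{enumerate}
The constant in {\rm(b)} depends only on $d,r,p$ and $\kappa$. For $p=\infty$,
\eqref{Jackson} holds for every $\Lambda$. In particular, \eqref{Jackson} holds
for $W_\mu$ whenever $\mu\ge0$ and $1\le p\le\infty$.
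\end{thm}

The proof occupies the next four subsections.

\subsection{Preliminaries}
When $\nu$ is the unit mass at $1$, we have $W\,dx=W_0\,dx=d\tau_1$, and we use
the subscript $p,0$. For this measure, \cite[Theorem 5.5]{DX} with $m=1$ states
that
\begin{equation}\label{DX0}
 E_n(f)_{p,0}\le c\,\omega_r(f,n^{-1})_{p,0},\qquad n\in\NN,\quad
 1\le p\le\infty .
\end{equation}
Since the support of $\Lambda$ contains $\SS^d$, this already gives the case
$p=\infty$ of the theorem.

For each pair $i<j$, the measure $\Lambda$ is a superposition of uniform measures
on the orbits of $\theta\mapsto Q_{i,j,\theta}$. Integrating the classical
inequalities for periodic functions over these circles, as in
\cite[Lemma 2.6]{DX}, we obtain
\begin{gather}
 \omega_r(f,\lambda t)_{p,\Lambda}\le(1+\lambda)^r\omega_r(f,t)_{p,\Lambda},
 \label{T1}\\
 \omega_r(f,t)^p_{p,\Lambda}\sim\sum_{i<j}\frac1t\int_0^t
 \|\tr^r_{i,j,\theta}\wt f\|^p_{L^p(\Lambda)}\,d\theta,\qquad 0<t\le\pi,\quad
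 p<\infty,\label{T2}\\
 \omega_r(f,t)_{p,\Lambda}\le2^r\|f-g\|_{p,W}+t^r|g|_{r,p,\Lambda},
 \qquad g\in C^r(\BB^d),\label{T3}\\
 n^{-r}|P|_{r,p,\Lambda}\le c\,\omega_r(P,n^{-1})_{p,\Lambda}\le c\|P\|_{p,W},
 \qquad P\in\Pi_n^d,\label{T4}
\end{gather}
with constants independent of $\Lambda$.

\begin{lem}\label{lem:reg}
Let $\Lambda$ be regular and $0<\ve<1$. For $0<\|x\|,\|x'\|<1$,
\begin{gather}
 \vi(x)W(x)\le\kappa^{-1}\max\Bigl\{1,\frac{\vi(x)}{\vi(x')}\Bigr\}^{1/\kappa-1}
 \vi(x')W(x'),\label{reg1}\\
 \vi(x)W(x)\le c(\kappa,\ve)\,\nu\bigl(\{\rho:1-\rho^2\le\ve^2\vi(x)^2\}\bigr).
 \label{reg2}
\end{gather}
\end{lem}

\begin{proof}
On $0<\|x\|<1$ the function $\wh W$ is continuous and $W$ is lower
semicontinuous, so $\kappa\vi^2W\le\wh W\le\vi^2W$ holds at every point there.
Write $\wh W=h(\vi)$. Then $h$ is positive and locally absolutely continuous on
$(0,1)$, and $h'(\vi)=\vi W$. Thus $1\le uh'(u)/h(u)\le1/\kappa$ almost
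everywhere. It follows that $h(u)/u$ is nondecreasing and $h(u)/u^{1/\kappa}$ is
nonincreasing. Together with $h(\vi)/\vi\le\vi W\le\kappa^{-1}h(\vi)/\vi$, this
gives \eqref{reg1}.

Now choose $x'$ with $\vi(x')=\ve\vi(x)$. By \eqref{reg1},
$\vi(x)W(x)\le c\,\wh W(x')/\vi(x')\le c\,\nu((\|x'\|,1])$, which implies
\eqref{reg2}.
\end{proof}

For $x\in\BB^d$ put $X=(x,\vi(x))\in\SS^d$. Let $\sd(x,x')$ be the geodesic
distance between $X$ and $X'$. It dominates both $\|x-x'\|$ and
$|\vi(x)-\vi(x')|$. The ball
$$
 B(x,t):=\{z\in\BB^d:x\cdot z+\vi(x)\vi(z)\ge\cos t\},\qquad 0<t\le\pi,
$$
of this metric is convex, because $\vi$ is concave. Since $\tau_1$ corresponds to
the surface measure on the upper hemisphere,
\begin{equation}\label{volume}
 \int_{B(x,t)}\vi^\beta\,d\tau_1\sim t^d(\vi(x)+t)^\beta,\qquad\beta>-1 .
\end{equation}
The case $\beta=1$ gives the Lebesgue measure $|B(x,t)|$.

We need two more known results. The first is the Remez inequality of Brudnyi and
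Ganzburg \cite{BG}: if $K\subset\RR^d$ is a convex body and $G\subset K$ has
positive measure, then
\begin{equation}\label{Remez}
 \sup_K|P|\le\bigl(4d\,|K|/|G|\bigr)^N\sup_G|P|,\qquad P\in\Pi_N^d .
\end{equation}
The second is the existence of localized kernels (\cite{BD},
\cite[Sect.~3.1]{DX}). There are univariate polynomials $\Phi_n$ of degree at
most $2n$ such that, for $X,Y\in\SS^d$ and every $\ell>0$,
\begin{gather}
 P(X)=\int_{\SS^d}P(Y)\Phi_n(X\cdot Y)\,d\sigma(Y),\qquad P\in\Pi_n^{d+1},
 \label{reprod}\\
 |\Phi_n(X\cdot Y)|\le c_\ell\,n^d(1+n\|X-Y\|)^{-\ell}.\label{local}
\end{gather}

\subsection{Local approximation by polynomials of fixed degree}
Let $1\le p<\infty$. For a Borel set $G$ and a measure $\tau$, write
$$
 \CE_N(f;G,\tau):=\inf_{P\in\Pi_N^d}\|f-P\|_{L^p(G,\tau)} .
$$
A finite family of sets has \emph{overlap} at most $A$ if no point belongs to
more than $A$ of them. We begin with a single sphere.

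\begin{lem}\label{lem:one}
Let $G_i\subset\BB^d$ be Borel sets of $\sd$-diameter at most $t$, with overlap
at most $A$. Then
$$
 \sum_i\CE_r(f;G_i,\tau_1)^p\le c\,A\,\omega_r(f,t)^p_{p,0},\qquad
 f\in L^p(\tau_1).
$$
\end{lem}

\begin{proof}
\emph{Step 1.} We extend \eqref{local} to complex points; the dot denotes the
bilinear product. Let $X,Y\in\SS^d$, and let $Z\in\mathbb C^{d+1}$ satisfy
$Z\cdot Z=1$ and $\|Z-X\|\le14/n$. Then $Z=\xi\cosh b+\ii\,\xi'\sinh b$ with
real orthonormal $\xi,\xi'$ and $0\le b\le14/n$. If $H\in\Pi_k^{d+1}$, then
$H(Z)$ is the value at $\theta=\ii b$ of the trigonometric polynomial
$H(\xi\cos\theta+\xi'\sin\theta)$. Therefore
\begin{equation}\label{growth}
 |H(Z)|\le e^{14k/n}\max_{\SS^d}|H| .
\end{equation}
In particular, \eqref{reprod} remains valid with $Z$ in place of $X$.

Apply \eqref{growth} to $H(Z)=\Phi_n(Z\cdot Y)[n^2(Z-Y)\cdot(Z-Y)]^j$ with $j=0$
and $j=d$. By \eqref{local}, both polynomials are bounded by $cn^d$ on $\SS^d$.
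Moreover $|(Z-Y)\cdot(Z-Y)|\ge\frac12\|X-Y\|^2$ when $n\|X-Y\|\ge70$. Hence
$|\Phi_n(Z\cdot Y)|\le cn^d(1+n\|X-Y\|)^{-2d}$. For $P\in\Pi^d_n$ it follows that
\begin{equation}\label{complex}
 |\wt P(Z)|\le c\,P^*(X),\qquad
 P^*(X):=n^d\int_{\SS^d}\frac{|\wt P(Y)|\,d\sigma(Y)}{(1+n\|X-Y\|)^{2d}} .
\end{equation}
Note that $\|P^*\|_{L^p(\SS^d)}\le c\|P\|_{p,0}$, and that
$P^*(X)\sim P^*(X')$ if $\|X-X'\|\le1/n$.

\emph{Step 2.} We claim that, for $P\in\Pi_n^d$ and $nt\le1$,
\begin{equation}\label{polyloc}
 \sum_i\CE_r(P;G_i,\tau_1)^p\le c\,A\,(nt)^{(r+1)p}\|P\|_{p,0}^p .
\end{equation}
Fix $x\in G_i$, take any $x'\in G_i$, and put $v=x'-x$. Then $\|v\|\le t$ and
$$
 2|x\cdot v|\le|\vi(x)^2-\vi(x')^2|+\|v\|^2\le2t(\vi(x)+t).
$$
Let $s\in\mathbb C$ with $|s|\le2/(nt)$, and let $z=x+sv$. Let $\zeta$ be a
square root of $1-z\cdot z$ with $\operatorname{Re}\zeta\ge0$. With
$\delta=|\zeta-\vi(x)|$ we have
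$$
 \delta\max\{\delta,\vi(x)\}\le|\zeta^2-\vi(x)^2|
 \le\frac{4\vi(x)}n+\frac8{n^2},
$$
and so $\delta\le12/n$. Thus $Z=(z,\zeta)$ satisfies $Z\cdot Z=1$ and
$\|Z-X\|\le14/n$. By \eqref{complex}, $|P(x+sv)|\le cP^*(X)$ on the disc
$|s|\le2/(nt)$, whose radius is at least $2$. If $T\in\Pi_r^d$ is the Taylor
polynomial of $P$ at $x$, Cauchy's estimates in $s$ give
$$
 |P(x')-T(x')|\le c(nt)^{r+1}P^*(X)\le c(nt)^{r+1}P^*(X').
$$
Integrating the $p$-th power over $x'\in G_i$ and summing proves
\eqref{polyloc}.

\emph{Step 3.} If $t>1$, the lemma follows from \eqref{DX0} with $n=1$.
Otherwise let $2^J\le1/t<2^{J+1}$, and let $P_j\in\Pi^d_{2^j-1}$ be a best
approximation to $f$ in $L^p(\tau_1)$. By \eqref{DX0} and \eqref{T1},
$$
 \|f-P_j\|_{p,0}\le c(2^jt)^{-r}\omega_r(f,t)_{p,0},\qquad 0\le j\le J .
$$
The functional $S(f)=(\sum_i\CE_r(f;G_i,\tau_1)^p)^{1/p}$ is a seminorm. It
vanishes on the constant $P_0$ and is at most $A^{1/p}\|f\|_{p,0}$. By
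\eqref{polyloc},
$$
 S(f)\le S(f-P_J)+\sum_{j=1}^JS(P_j-P_{j-1})
 \le cA^{1/p}\Bigl(1+\sum_{j=1}^J2^jt\Bigr)\omega_r(f,t)_{p,0}.
$$
The last sum is at most $2$.
\end{proof}

Next we select one polynomial that is nearly best for many measures at once. For
a ball $B=B(x,t)$ put $a=\vi(x)+t$, so that $\vi\le a$ on $B$, and let
$$
 B^\circ:=\{z\in B:\vi(z)\ge2\ve a\},\qquad
 I_B:=\{\rho\in(0,1]:1-\rho^2\le\ve^2a^2\}.
$$
By \eqref{volume}, $|B\setminus B^\circ|\le2\ve a\,\tau_1(B)\le c\,\ve|B|$. We fix
$\ve\in(0,\frac1{20}]$, depending only on $d$, such that $|B^\circ|\ge|B|/2$ for
all $B$. Given $N$ and $f$, let $P_B\in\Pi_N^d$ be a best approximation to $f$ in
$L^p(B^\circ,dz)$.

\begin{lem}\label{lem:core}
\begin{enumerate}[\rm(i)]
\item Let $B'\supset B$ be a ball, and let $\tau$ be a finite measure with
$d\tau\ge\alpha\,dz$ on $B^\circ$, where $\alpha>0$. Then
$$
 \|f-P_B\|^p_{L^p(B',\tau)}\le c\Bigl(\frac{|B'|}{|B|}\Bigr)^{Np}
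 \frac{\tau(B')}{\alpha|B|}\,\CE_N(f;B',\tau)^p .
$$
\item If $\rho\in I_B$, then $\rho^{-1}B\cap\BB^d$ has $\sd$-diameter at most
$ct$, and
$$
 \|f-P_B\|_{L^p(B,\tau_\rho)}\le c\,\CE_N(f;B,\tau_\rho).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P\in\Pi_N^d$. Then
$\|P_B-P\|_{L^p(B^\circ)}\le2\|f-P\|_{L^p(B^\circ)}$. On a subset of $B^\circ$ of
measure at least $|B|/4$, the function $|P_B-P|^p$ is at most twice its mean over
$B^\circ$. So \eqref{Remez} gives
$$
 \sup_{B'}|P_B-P|^p\le c\Bigl(\frac{|B'|}{|B|}\Bigr)^{Np}
 \frac{\|f-P\|^p_{L^p(B',\tau)}}{\alpha|B|}.
$$
Since $\tau(B')\ge\alpha|B|/2$, the claim follows from the triangle inequality.

(ii) We have $\rho\ge\frac12$. On $B^\circ$ we have
$\vi_\rho^2=\vi^2-(1-\rho^2)\ge\frac34\vi^2>0$. To bound the diameter it is enough
to show that $|\vi_\rho(z)-\vi_\rho(z')|\le4t$ for $z,z'\in B\cap\rho\,\BB^d$. If
$\vi(x)\le3t$, this holds because $0\le\vi_\rho\le a\le4t$. If $\vi(x)>3t$, then
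$\vi\ge a/2$ on $B$, so $B=B^\circ$ and
$$
 |\vi_\rho(z)-\vi_\rho(z')|=\frac{|\vi(z)^2-\vi(z')^2|}{\vi_\rho(z)+\vi_\rho(z')}
 \le2|\vi(z)-\vi(z')|\le4t .
$$
It follows that $\tau_\rho(B)=\rho^{d-1}\tau_1(\rho^{-1}B)\le ct^d\le c|B|/a$.
Since $d\tau_\rho\ge a^{-1}dz$ on $B^\circ$, we may apply (i) with $B'=B$ and
$\alpha=1/a$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\Lambda$ be regular and $f\in L^p(\BB^d,W)$. If the balls $B_i$ have radius
$t\in(0,\pi]$ and overlap at most $A$, then
$$
 \sum_i\CE_r(f;B_i,W\,dx)^p\le c\,A\,\omega_r(f,t)^p_{p,\Lambda}.
$$
Moreover, $E_1(f)_{p,W}\le c\,\omega_r(f,1)_{p,\Lambda}$.
\end{prop}

\begin{proof}
Let $z\in B$ with $0<\|z\|<1$. Every $\rho$ with $1-\rho^2\le\ve^2\vi(z)^2$ lies
in $I_B$, exceeds $\|z\|$, and satisfies $\vi_\rho(z)\le\vi(z)$. Hence
\eqref{reg2} shows that $W\,dz\le c\int_{I_B}d\tau_\rho\,d\nu(\rho)$ on $B$.
Consequently,
\begin{equation}\label{mix}
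 \CE_N(f;B,W\,dx)^p\le c\int_{I_B}\|f-P_B\|^p_{L^p(B,\tau_\rho)}\,d\nu(\rho).
\end{equation}
Let $f_\rho(x)=f(\rho x)$, which belongs to $L^p(\tau_1)$ for $\nu$-almost all
$\rho$. Take $N=r$. By Lemma \ref{lem:core}(ii), Lemma \ref{lem:one},
\eqref{T1} and \eqref{T2},
\begin{align*}
 \sum_{i:\,\rho\in I_{B_i}}\|f-P_{B_i}\|^p_{L^p(B_i,\tau_\rho)}
 &\le c\rho^{d-1}\sum_{i:\,\rho\in I_{B_i}}
 \CE_r(f_\rho;\rho^{-1}B_i\cap\BB^d,\tau_1)^p\\
 &\le cA\rho^{d-1}\omega_r(f_\rho,t)_{p,0}^p\\
 &\le cA\sum_{k<l}\frac1t\int_0^t\rho^{d-1}\int_{\SS^d}
 |\tr^r_{k,l,\theta}\wt f(\rho\xi)|^p\,d\sigma(\xi)\,d\theta .
\end{align*}
Integrate with respect to $\nu$, and use \eqref{mix} on the left and
\eqref{polar} on the right. This proves the first assertion.

For the second, repeat the argument with $N=0$ and the single ball
$B(0,\pi)=\BB^d$, using \eqref{DX0} with $n=1$ in place of Lemma \ref{lem:one}.
\end{proof}

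\subsection{Proof of the direct theorem}
We prove that (a) implies (b). Let $\{x_i\}$ be a maximal $n^{-1}$-separated
subset of $(\BB^d,\sd)$. Put $t_j=\min\{2^j/n,\pi\}$ and $B_{i,j}=B(x_i,t_j)$ for
$j\ge0$. By \eqref{volume}, for each $j$ the balls $B_{i,j}$ have overlap at most
$c2^{jd}$, and $|B_{i,j}|\le c2^{j(d+1)}|B_{i,0}|$.

Partition $\BB^d$ into Borel sets $R_i\subset B_{i,0}$. Let
$\wt R_i=\{(y,\pm\vi(y)):y\in R_i\}$ and
$$
 \chi_i(x):=\int_{\wt R_i}\Phi_n(X\cdot Y)\,d\sigma(Y).
$$
The integral is a polynomial in $X$ that is even in the last variable. Hence
$\chi_i\in\Pi^d_{2n}$. By \eqref{reprod} and \eqref{local}, for any $\ell>d$,
$$
 \sum_i\chi_i=1,\qquad|\chi_i(x)|\le c(1+n\,\sd(x,x_i))^{-\ell},\qquad
 \sum_i|\chi_i|\le c .
$$
Let $P_i=P_{B_{i,0}}$ with $N=r$, and let $P=\sum_i\chi_iP_i\in\Pi^d_{2n+r}$.
H\"older's inequality gives
\begin{equation}\label{glue}
 \|f-P\|^p_{p,W}\le c\sum_i\int_{\BB^d}|\chi_i|\,|f-P_i|^pW\,dx
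 \le c\sum_{j\ge0}2^{-j\ell}\sum_i\int_{B_{i,j}}|f-P_i|^pW\,dx .
\end{equation}

Let $a=\vi(x_i)+n^{-1}$, and let $\alpha$ be the essential infimum of $W$ on
$B^\circ_{i,0}$. We have $\vi\le2^ja$ on $B_{i,j}$ and $2\ve a\le\vi\le a$ on
$B_{i,0}^\circ$. By \eqref{reg1}, $\vi W\le c2^{j/\kappa}a\alpha$ almost
everywhere on $B_{i,j}$. Therefore
$$
 \int_{B_{i,j}}W\,dx\le c2^{j/\kappa}a\alpha\,\tau_1(B_{i,j})
 \le c2^{j(d+1/\kappa)}\alpha|B_{i,0}| .
$$
Lemma \ref{lem:core}(i), Proposition \ref{prop:local} and \eqref{T1} now yield
\begin{align*}
 \sum_i\int_{B_{i,j}}|f-P_i|^pW\,dx
 &\le c2^{j((d+1)rp+d+1/\kappa)}\sum_i\CE_r(f;B_{i,j},W\,dx)^p\\
 &\le c2^{jb}\omega_r(f,n^{-1})^p_{p,\Lambda},
\end{align*}
where $b=(d+2)rp+2d+1/\kappa$. Taking $\ell=b+1$ in \eqref{glue}, we obtain
$$
 E_{2n+r+1}(f)_{p,W}\le c\,\omega_r(f,n^{-1})_{p,\Lambda},\qquad n\in\NN .
$$
By \eqref{T1} and the monotonicity of $E_n$, this gives \eqref{Jackson} for
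$n\ge r+3$. For smaller $n$, use the last assertion of Proposition
\ref{prop:local}. \qed

\subsection{Necessity of the condition}
By \eqref{T3}, (b) implies (c). It remains to deduce (a) from (c).

Fix $R\in(0,1)$ and a radial function $\psi\ge0$ in
$C_c^\infty(\{0<\|x\|<R\})$. Put
$$
 \vartheta(x):=\arccos(\|x\|/R),\qquad f_n:=\psi\,e^{2\ii n\vartheta}.
$$
Since $f_n$ is radial, $D_{i,j}f_n=0$ for $i<j\le d$. Also
$|\partial_i\vartheta|\le1/\vi_R$, and uniformly on $\BB^{d+1}$,
$$
 D^r_{i,d+1}\wt f_n=(2\ii n\,x_{d+1}\partial_i\vartheta)^r\wt f_n+O(n^{r-1}).
$$
Applying (c) to the real and imaginary parts of $f_n$, we find complex
polynomials $P_n$ of degree less than $n$ such that
\begin{equation}\label{upper}
 \limsup_{n\to\infty}\|f_n-P_n\|_{p,W}^p\le C_1\int
 \frac{\psi(x)^p}{\vi_R(x)^{rp}}\int_{(\|x\|,1]}\vi_\rho(x)^{rp-1}d\nu(\rho)\,dx,
\end{equation}
where $C_1=(2^{r+1}C)^p$. We claim that, on the other hand,
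\begin{equation}\label{lower}
 \liminf_{n\to\infty}\|f_n-P_n\|_{p,W}\ge\|\psi\|_{p,W}.
\end{equation}

The norms $\|P_n\|_{p,W}$ are bounded, and $W$ is bounded below on $R\,\BB^d$. By
Nikolskii's inequality, $|P_n|=O(n^{2d})$ uniformly on $R\,\BB^d$. Let $h$ be a
smooth radial function with compact support in $\{\psi>0\}$ and
$0\le h\le\psi^{p-1}W$. In the coordinates $x=R\xi\cos\vartheta$ with
$\xi\in\SS^{d-1}$,
$$
 \int P_n\,h\,e^{-2\ii n\vartheta}\,dx=\int_{\SS^{d-1}}\int_0^{\pi/2}
 P_n(R\xi\cos\vartheta)\,e^{-2\ii n\vartheta}H(\vartheta)\,d\vartheta\,
 d\sigma(\xi)
$$
with a fixed $H\in C_c^\infty(0,\pi/2)$. The trigonometric polynomial multiplying
$H$ has coefficients $O(n^{2d})$, and its frequencies lie in $(-3n,-n)$. The
Fourier coefficients of $H$ decay rapidly, so the integral tends to $0$. By
H\"older's inequality,
$$
 \int\psi h\,dx=\lim_{n\to\infty}\int(f_n-P_n)\,h\,e^{-2\ii n\vartheta}dx
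 \le\|\psi\|_{p,W}^{p-1}\liminf_{n\to\infty}\|f_n-P_n\|_{p,W}.
$$
As $W$ is lower semicontinuous, the supremum of the left side over all such $h$
is $\|\psi\|_{p,W}^p$. This proves \eqref{lower}.

Compare \eqref{upper} with \eqref{lower}. Since $\psi$ is arbitrary and both
densities are radial, the inequality between the densities holds almost
everywhere on $R\,\BB^d$. Letting $R\to1$, we get for almost all $x\in\BB^d$
\begin{align*}
 \vi^{rp}W&\le C_1\int_{(\|x\|,1]}\vi_\rho^{rp-1}\,d\nu(\rho)\\
 &\le C_1\vi^{rp-1}\nu((\|x\|,1])\le C_1\vi^{rp-1}(W\wh W)^{1/2},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Since $W$ is finite almost
everywhere, $\Lambda$ is regular with $\kappa=C_1^{-2}$. The proof of Theorem
\ref{thm:main} is complete. \qed

\subsection{Inverse theorem and equivalent $K$-functional}
Let
$$
 K_r(f,t)_{p,\Lambda}:=\inf_g\bigl\{\|f-g\|_{p,W}+t^r|g|_{r,p,\Lambda}\bigr\}.
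$$
In all $K$-functionals on the ball we take the infimum over polynomials $g$. By
density, this does not change the $K$-functionals of \cite{DX}.

\begin{thm}\label{thm:inverse}
Let $\Lambda$ be regular, $r,n\in\NN$, $1\le p\le\infty$ and $0<t\le1$. Then
$$
 \omega_r(f,t)_{p,\Lambda}\sim K_r(f,t)_{p,\Lambda},\qquad
 \omega_r(f,n^{-1})_{p,\Lambda}\le c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_{p,W}.
$$
If $1<p<\infty$, $s=\max\{p,2\}$ and $q=\min\{p,2\}$, then moreover
$$
 c^{-1}\Bigl(\sum_{k=1}^nk^{sr-1}E_k(f)_{p,W}^s\Bigr)^{\frac1s}
 \le n^r\omega_r(f,n^{-1})_{p,\Lambda}
 \le c\Bigl(\sum_{k=1}^nk^{qr-1}E_k(f)_{p,W}^q\Bigr)^{\frac1q}.
$$
\end{thm}

\begin{proof}
By \eqref{T3}, $\omega_r\le2^rK_r$. Conversely, let $P$ be a best approximation to
$f$ of degree less than $n=\lceil1/t\rceil$. By \eqref{T4},
$$
 t^r|P|_{r,p,\Lambda}\le c\,\omega_r(f,n^{-1})_{p,\Lambda}+c\|f-P\|_{p,W},
$$
so \eqref{Jackson} gives $K_r\le c\,\omega_r$. The inverse inequality follows from
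\eqref{T3} and the Bernstein inequality \eqref{T4} by the usual dyadic
telescoping \cite[Chapter 7]{DL}.

For periodic functions $g$, the sharp inequalities of M.~F.~Timan can be written
as (see \cite{DDT})
$$
 c^{-1}\Bigl(\sum_{k=1}^nk^{sr-1}\omega_{r+1}(g,k^{-1})_p^s\Bigr)^{\frac1s}
 \le n^r\omega_r(g,n^{-1})_p
 \le c\Bigl(\sum_{k=1}^nk^{qr-1}E_k(g)_p^q\Bigr)^{\frac1q}.
$$
Apply them to the restrictions $g$ of $\wt f$ to the orbits of $Q_{i,j,\theta}$,
take the $L^p$ norm over the orbits, and use Minkowski's inequality, noting that
$q\le p\le s$. By \eqref{T2} and its version on the circle, the $L^p$ norm of
$\omega_r(g,t)_p$, maximized over $i<j$, is equivalent to
$\omega_r(f,t)_{p,\Lambda}$, and likewise for the order $r+1$. The $L^p$ norm of
$E_k(g)_p$ is at most $c\,E_k(f)_{p,W}$. It remains to use \eqref{Jackson} with
$r+1$ in place of $r$ on the left.
\end{proof}

\section{Comparison of $K$-functionals on the Unit Ball}

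\subsection{Differential operators and $K$-functionals}
For $\mu>-\frac12$ let
$$
 \CD_\mu:=\Delta-(x\cdot\nabla)^2-(d+2\mu-1)\,x\cdot\nabla,\qquad
 \lambda_\mu(s):=s(s+d+2\mu-1).
$$
Let $\operatorname{proj}_n^\mu$ be the projection onto the orthogonal polynomials
of degree $n$ for $W_\mu$. On polynomials,
$(-\CD_\mu)^{r/2}=\sum_{n\ge1}\lambda_\mu(n)^{r/2}\operatorname{proj}_n^\mu$.

We say that a positive radial weight $W$ belongs to $\CR_\mu$ if there are
$c,\gamma>0$ such that
\begin{equation}\label{Rmu}
 c^{-1}\Bigl(\frac{\vi(x)}{\vi(x')}\Bigr)^{2\mu-1}\le\frac{W(x)}{W(x')}
 \le c\Bigl(\frac{\vi(x)}{\vi(x')}\Bigr)^{\gamma-2},\qquad\|x'\|\le\|x\|<1 .
\end{equation}
These classes increase with $\mu$, and $W_\mu\in\CR_\mu$ for every
$\mu>-\frac12$. By \eqref{reg1}, the weight of a regular measure belongs to
$\CR_\mu$ as soon as $2\mu+1\ge1/\kappa$; its value at the origin is immaterial.

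For $W\in\CR_\mu$ define
\begin{align*}
 N_r(g)_{p,W}&:=\max_{1\le i<j\le d}\|D^r_{i,j}g\|_{p,W}
 +\max_{1\le i\le d}\|\vi^r\partial_i^rg\|_{p,W},\\
 \wh K_r(f,t)_{p,W}&:=\inf_g\bigl\{\|f-g\|_{p,W}+t^rN_r(g)_{p,W}\bigr\},\\
 K^*_r(f,t)_{p,W}&:=\inf_g\bigl\{\|f-g\|_{p,W}
 +t^r\|(-\CD_\mu)^{r/2}g\|_{p,W}\bigr\}.
\end{align*}
When $W=W_\mu$ we use the subscript $p,\mu$.

\begin{thm}\label{thm:ball}
Let $r\in\NN$, $1<p<\infty$, $\mu>-\frac12$ and $W\in\CR_\mu$. For all
polynomials $g$,
\begin{equation}\label{eqA}
 \|(-\CD_\mu)^{r/2}g\|_{p,W}\sim N_r(g)_{p,W}+E_1(g)_{p,W}.
\end{equation}
If, in addition, $W$ is the weight of a regular measure $\Lambda$, then
\begin{equation}\label{eqB}
 \|(-\CD_\mu)^{r/2}g\|_{p,W}\sim|g|_{r,p,\Lambda}.
\end{equation}
\end{thm}

The idea is to keep the weight fixed and to raise the parameter of the operator
to a value $\frac{m-1}2$. The weight then becomes a Muckenhoupt weight on
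$\SS^{d+m-1}$, where Theorem \ref{thm:riesz} applies. In the following five
lemmas $1<p<\infty$, $W\in\CR_\mu$, and $g$ is a polynomial.

\begin{lem}\label{lem:A1}
The function $u=W/W_\mu$ is an $A_1$ weight on $(\BB^d,\sd,W_\mu\,dx)$. If
$\mu=\frac{m-1}2$ with $m\in\NN$, then $(x,y)\mapsto u(x)$ is an $A_1$ weight on
$\SS^{d+m-1}\subset\RR^d\times\RR^m$.
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $t\le\pi$ in either space; on the sphere,
$\vi(x)=\|y\|$. Let $x^*$ maximize $\vi$ on $B$. Then $\vi(x^*)$ is comparable to
$t$ plus the value of $\vi$ at the center. With $\beta=2\mu+1-\gamma$,
\eqref{Rmu} gives
$$
 c^{-1}u(x^*)\le u\le c\,u(x^*)\bigl(\vi/\vi(x^*)\bigr)^{-\beta}
 \quad\text{almost everywhere on }B .
$$
Since $\beta<2\mu+1$, the mean of $\vi^{-\beta}$ over $B$ is at most
$c\,\vi(x^*)^{-\beta}$. On the ball this is \eqref{volume}, and on the sphere it
follows from polar coordinates in $y$, as $\beta<m$. So the mean of $u$ over $B$
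is at most $c\operatorname{ess\,inf}_Bu$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $h\in C^\infty[1,\infty)$ satisfy $|h^{(j)}(s)|\le b_js^{-j}$ for $j\ge0$.
Then the operator $T^\mu[h]:=\sum_{n\ge1}h(n)\operatorname{proj}^\mu_n$ is bounded
on $L^p(\BB^d,W)$. The bound depends on $h$ only through finitely many $b_j$.
\end{lem}

\begin{proof}
Kerkyacharian, Petrushev and Xu \cite{KPX} proved that, for every
$\mu>-\frac12$, the heat kernel of $\CD_\mu$ has Gaussian bounds on the doubling
space $(\BB^d,\sd,W_\mu\,dx)$. Under such bounds, Duong, Sikora and Yan
\cite[Theorem 3.2]{DSY} show that $F(-\CD_\mu)$ is bounded on
$L^p(uW_\mu\,dx)$ for every $u\in A_p$, with norm at most
$$
 c\Bigl(|F(0)|+\max_{j\le k}\sup_{\lambda>0}\lambda^j|F^{(j)}(\lambda)|\Bigr)
$$
for a sufficiently large fixed $k$. Take $u$ from Lemma \ref{lem:A1}. Take
$F=h\circ\lambda_\mu^{-1}$ on $[d+2\mu,\infty)$, extended to a $C^k$ function on
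$[0,\infty)$ that vanishes near $0$.
\end{proof}

\begin{lem}\label{lem:change}
If also $W\in\CR_{\mu'}$, then
$\|(-\CD_\mu)^{r/2}g\|_{p,W}\sim\|(-\CD_{\mu'})^{r/2}g\|_{p,W}$.
\end{lem}

\begin{proof}
Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$\eta_k(s)=\eta(2^{-k}s)-\eta(2^{1-k}s)$ for $k\ge0$, and $\eta_{-1}=0$. Then
$\sum_k\eta_k=1$ on $[1,\infty)$. Let
$$
 U_k=T^\mu\bigl[2^{-kr}\lambda_\mu^{r/2}\eta_k\bigr],\qquad
 V_j=T^{\mu'}\bigl[2^{jr}\lambda_{\mu'}^{-r/2}\eta_j\bigr],\qquad
 G=(-\CD_{\mu'})^{r/2}g .
$$
Then $(-\CD_\mu)^{r/2}=\sum_k2^{kr}U_k$, and $g-\sum_j2^{-jr}V_jG$ is constant.
The degree of $V_jG$ is at most $2^{j+1}$, while $U_k$ annihilates polynomials of
degree at most $2^{k-1}$. So $U_kV_jG=0$ for $j\le k-2$. With independent random
signs $\delta_k$,
\begin{align*}
 (-\CD_\mu)^{r/2}g&=\sum_{l\ge-1}2^{-lr}\sum_{k\ge0}U_kV_{k+l}G\\
 &=\sum_{l\ge-1}2^{-lr}\,\mathbb E\Bigl[\Bigl(\sum_{i\ge0}\delta_iU_i\Bigr)
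 \Bigl(\sum_{k\ge0}\delta_kV_{k+l}\Bigr)G\Bigr],
\end{align*}
where only finitely many terms are nonzero. By Lemma \ref{lem:mult}, the two
operators in parentheses are bounded on $L^p(\BB^d,W)$, uniformly in $l$ and in
the signs. This proves one inequality, and the other follows by symmetry.
\end{proof}

For $1\le i<j\le d+1$, the function $D^r_{i,j}\wt g(x,y)$ is a polynomial of
degree at most $r$ in $y=x_{d+1}$. Put
$$
 M_{i,j}g(x):=\max_{|y|\le\vi(x)}|D^r_{i,j}\wt g(x,y)| .
$$
For $j\le d$ this is just $|D^r_{i,j}g(x)|$. The coefficient of $y^r$ in
$D^r_{i,d+1}\wt g$ is $\partial_i^rg$, so
\begin{equation}\label{top}
 \vi^r|\partial_i^rg|\le c\,M_{i,d+1}g .
\end{equation}

\begin{lem}\label{lem:M}
We have $\|(-\CD_\mu)^{r/2}g\|_{p,W}\sim\max_{i<j\le d+1}\|M_{i,j}g\|_{p,W}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:change}, we may increase $\mu$ so that $\mu=\frac{m-1}2$ with
an integer $m\ge2$. Let $F(x,y)=g(x)$ on $\SS^{d+m-1}$. Then
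$\Delta_0F=\CD_\mu g$ by \cite[Lemma 5.9]{DX}. Expanding $g$ in eigenfunctions,
we see that the same relation holds for fractional powers. With $u=W/W_\mu$,
$$
 \int_{\SS^{d+m-1}}G\,u\,d\sigma=\int_{\BB^d}\int_{\SS^{m-1}}
 G(x,\vi(x)\xi)\,d\sigma(\xi)\,W(x)\,dx .
$$
Now $D^r_{i,j}F$ equals $D^r_{i,j}g(x)$ if $j\le d$, equals
$D^r_{i,d+1}\wt g(x,y_{j-d})$ if $i\le d<j$, and vanishes if $i>d$. Since
$m\ge2$, the norms $\|q(\xi_1)\|_{L^p(\SS^{m-1})}$ and $\max_{[-1,1]}|q|$ are
equivalent on $\Pi_r^1$. The claim therefore follows from Theorem
\ref{thm:riesz} with the weight $u$, which is admissible by Lemma \ref{lem:A1}.
\end{proof}

The last lemma adapts the argument of \cite[Lemmas 6.3 and 6.4]{DX} to the class
$\CR_\mu$.

\begin{lem}\label{lem:Hardy}
For $1\le i\le d$,
$\|M_{i,d+1}g\|_{p,W}\le c\|\vi^r\partial_i^rg\|_{p,W}+c\|g\|_{p,W}$.
\end{lem}

\begin{proof}
Let $i=1$. It suffices to prove the estimate on each chord parallel to $e_1$,
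with a uniform constant. Fix $x'\in\RR^{d-1}$ with $b=\sqrt{1-\|x'\|^2}>0$, and
put
$$
 q(s)=g(bs,x'),\qquad U(s)=W(bs,x'),\qquad\phi(s)=\sqrt{1-s^2}.
$$
Then $\vi(bs,x')=b\phi(s)$ and $\vi^r\partial_1^rg=\phi^rq^{(r)}$. In the
variables $s$ and $v=y/b$ we have $D_{1,d+1}=v\partial_s-s\partial_v$. By
induction, $D^r_{1,d+1}\wt g$ is a fixed linear combination of terms
$s^{j-k}v^kq^{(j)}(s)$ with $1\le j\le r$ and $a_j:=\max\{2j-r,0\}\le k\le j$.
Hence
$$
 M_{1,d+1}g\le c\sum_{j=1}^r\phi^{a_j}|q^{(j)}| .
$$

Let $a\ge0$ and $V=\phi^{ap}U$. The upper bound in \eqref{Rmu} gives
$\int_s^1V\le c\,\phi(s)^2V(s)$ for $0\le s<1$. If $h\in C^1[0,1]$ and $h(0)=0$,
integration by parts yields
$$
 \int_0^1|h|^pV\le c\int_0^1|h|^{p-1}|h'|\phi^2V .
$$
Use H\"older's inequality, and argue in the same way on $[-1,0]$. For an arbitrary
$h\in C^1[-1,1]$ we then get, in the norm of $L^p([-1,1],U)$,
$$
 \|\phi^ah\|\le c\|\phi^{a+2}h'\|+c\,U(0)^{1/p}|h(0)| .
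$$
Since $a_j+2\ge a_{j+1}$, repeated use of this inequality gives
$$
 \sum_{j=1}^r\|\phi^{a_j}q^{(j)}\|\le c\|\phi^rq^{(r)}\|
 +c\,U(0)^{1/p}\sum_{j<r}|q^{(j)}(0)| .
$$
On $J=[-\frac12,\frac12]$ we have $U\sim U(0)$ by \eqref{Rmu}. Also
$|q^{(j)}(0)|\le c\|q\|_{L^p(J)}+c\|q^{(r)}\|_{L^p(J)}$ for $j<r$. This bounds
the last term as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Lemma \ref{lem:mult} with $h=\lambda_\mu^{-r/2}$ shows that
$E_1(g)_{p,W}\le c\|(-\CD_\mu)^{r/2}g\|_{p,W}$. Lemma \ref{lem:M} and \eqref{top}
give the same bound for $N_r(g)_{p,W}$. The opposite inequality in \eqref{eqA}
follows from Lemmas \ref{lem:M} and \ref{lem:Hardy}, applied to $g$ minus its
best constant approximation.

By Lemma \ref{lem:M}, \eqref{eqB} amounts to
$|g|_{r,p,\Lambda}\sim\max_{i<j}\|M_{i,j}g\|_{p,W}$. The inequality $\le$ is
clear. For the other one, consider first the weight $W_0$. Lemma \ref{lem:M}, the
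identity $\Delta_0\wt g=\CD_0g$ on $\SS^d$, and Theorem \ref{thm:riesz} give
$$
 \|M_{i,j}g\|_{p,0}\le c\|(-\CD_0)^{r/2}g\|_{p,0}
 \le c\max_{k<l}\|D^r_{k,l}\wt g\|_{L^p(\SS^d)} .
$$
Apply this to $g(\rho\,\cdot)$. The operators $D_{k,l}$ commute with dilations,
so
\begin{equation}\label{scaled}
 \int\max_{|y|\le\vi_\rho(x)}|D^r_{i,j}\wt g(x,y)|^p\,d\tau_\rho(x)
 \le c\sum_{k<l}\rho^{d-1}\int_{\SS^d}|D^r_{k,l}\wt g(\rho\xi)|^p\,d\sigma(\xi).
\end{equation}
If $1-\rho^2\le\frac14\vi(x)^2$, then $\frac12\vi(x)\le\vi_\rho(x)\le\vi(x)$. As
the degree in $y$ is at most $r$, the maximum on the left is then at least
$c^{-1}(M_{i,j}g(x))^p$. Integrate \eqref{scaled} with respect to $\nu$, using
\eqref{reg2} with $\ve=\frac12$ on the left and \eqref{polar} on the right. We
obtain $\|M_{i,j}g\|_{p,W}\le c|g|_{r,p,\Lambda}$.
\end{proof}

\subsection{Comparison with other moduli of smoothness}
For $\mu\ge0$, let $\omega_r^*(f,t)_{p,\mu}$ be the modulus defined by the
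generalized translation operator. It is equivalent to $K_r^*(f,t)_{p,\mu}$ by
\cite{X1}; see also \cite[Sect.~3.2]{X2}.

\begin{cor}\label{cor:ball}
Let $r\in\NN$ and $0<t<1$.
\begin{enumerate}[\rm(i)]
\item If $1<p<\infty$, $\mu>-\frac12$ and $W\in\CR_\mu$, then
$$
 K_r^*(f,t)_{p,W}\sim\wh K_r(f,t)_{p,W}+t^rE_1(f)_{p,W}.
$$
If $W$ is the weight of a regular measure $\Lambda$, both sides are equivalent to
$\omega_r(f,t)_{p,\Lambda}$.
\item If $1<p<\infty$ and $\mu\ge0$, then
$\omega_r(f,t)_{p,\mu}\sim\omega_r^*(f,t)_{p,\mu}$.
\item If $1\le p\le\infty$ and $\mu>0$, then
$\wh K_r(f,t)_{p,\mu}\le c\,\omega_r(f,t)_{p,\mu}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $|E_1(f)_{p,W}-E_1(g)_{p,W}|\le\|f-g\|_{p,W}$, (i) follows from Theorems
\ref{thm:ball} and \ref{thm:inverse}. Statement (ii) is the case $W=W_\mu$.

For (iii), the substitution $x_{d+1}=\vi(x)v$ turns $\Lambda$ into a constant
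multiple of $W_\mu(x)(1-v^2)^{\mu-1}dv\,dx$. All norms on $\Pi_r^1$ are
equivalent, so $\|D^r_{i,j}\wt g\|_{L^p(\Lambda)}\sim\|M_{i,j}g\|_{p,\mu}$ for
$1\le p\le\infty$. By \eqref{top}, $\wh K_r\le cK_r$, and Theorem
\ref{thm:inverse} applies.
\end{proof}

\begin{rem}
For $d\ge2$, statement (ii) is false when $p=1$ or $\infty$. Indeed, $D_{1,2}$
commutes with $\CD_\mu$. As in the proof of Theorem \ref{thm:sphere}(iii), it
would follow that $\|D_{1,2}^{2r}g\|_{p,\mu}\le c\|\CD_\mu^rg\|_{p,\mu}$ for
polynomials, and hence for smooth $g$. Freezing the coefficients at $e_2/2$ gives
$\|\partial_1^{2r}g\|_p\le c\|(\Delta-\frac14\partial_2^2)^rg\|_p$ on
$C_c^\infty(\RR^d)$, contrary to \cite{Or,LM}. We make no claim about (iii) when
$\mu=0$ and $p=1$ or $\infty$.
\end{rem}

\section{Examples of Weights}

If $d\nu(\rho)=2\rho\,h(1-\rho^2)\,d\rho$ with $h$ positive and integrable on
$(0,1)$, then
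$$
 W=\int_0^{\vi^2}\frac{h(u)\,du}{\sqrt{\vi^2-u}},\qquad
 \wh W=\int_0^{\vi^2}h(u)\sqrt{\vi^2-u}\,du .
$$

\begin{exam}
If $h(u)\sim h(u')$ whenever $u/2\le u'\le u<1$, then $\Lambda$ is regular.
\end{exam}

Indeed, $\vi W$ and $\wh W/\vi$ are then both comparable to
$\int_0^{\vi^2/2}h$. This covers $h(u)=u^{\mu-1}\log^\beta(e/u)$ for $\mu>0$ and
$\beta\in\RR$, and also for $\mu=0$ and $\beta<-1$. A finite sum of regular
measures is regular, so one may add a multiple of the surface measure of $\SS^d$.

\begin{exam}
The inequality \eqref{Jackson} fails, for all $r$ and $1\le p<\infty$, if
$h(u)=e^{-1/u}$ or if $d\nu(\rho)=\rho\,|\rho-\frac12|^{-3/4}d\rho$.
\end{exam}

In the first case $W$ decays at the boundary faster than any power of $\vi$. In
the second case $W\sim\vi(x)\,\bigl|\|x\|-\frac12\bigr|^{-1/4}$ is unbounded near
$\|x\|=\frac12$. Both contradict \eqref{reg1}. The second weight is doubling, so
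doubling cannot replace regularity in Theorem \ref{thm:main}.

Finally, for $-\frac12<\mu<0$ the weight $W_\mu$ violates $\wh W\le\vi^2W$. It is
therefore not the projection of any positive rotation invariant measure on
$\BB^{d+1}$. Thus $\mu\ge0$ is the whole range in which the modulus
\eqref{modulus} exists.

\end{document}
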